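\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\L}{{\mathbb L}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calE}{{\mathcal E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{\bf A sharp stability criterion for multi-spike solutions of a hybrid reaction-transport model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the classical Gierer-Meinhardt (GM) model, spike patterns lose stability once the ratio $\tau$ of inhibitor lifetime to activator lifetime exceeds a value of order one. We consider a hybrid model in which the activator has small diffusivity $\epsilon^2$, while the inhibitor moves at finite speed and reverses direction at a rate $\alpha$. Earlier formal analysis found that $N$-spike solutions are stable for sufficiently small $\tau$. We correct the underlying nonlocal eigenvalue problem, justify it for small $\epsilon$, and obtain a sharp dichotomy governed by one explicit number $\calH$. If $\calH>1$, the $N$-spike solution is nonlinearly stable for all $\tau\leq c/\epsilon$, and the order $1/\epsilon$ is optimal. If $\calH<1$, it is unstable for all $\tau$ above a constant independent of $\epsilon$. We determine the exact rate at which the Hopf threshold diverges as $\calH\uparrow1$. We also show that stability can be lost and regained arbitrarily many times as $\tau$ increases.
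\end{abstract}

\section{Introduction}

Spatial patterns in cells and tissues are often attributed to Turing's mechanism \cite{Turing}, in the activator-inhibitor form due to Gierer and Meinhardt \cite{GM}. In a long cell such as a neuron, however, many proteins are carried by molecular motors, which move at finite speed and randomly change direction. Instabilities of uniform states under this kind of transport have been studied in \cite{Hillen,RKV}. Brooks and Bressloff \cite{BB16,BB17} coupled a diffusing activator (CaMKII) to a motor-driven inhibitor (GLR-1) in order to explain the regular spacing of synapses in {\em C. elegans}. The patterns of their hybrid model are arrays of narrow spikes, far from the uniform state.

For the classical GM model there is a well developed theory of spikes. Symmetric $N$-spike solutions were constructed by Takagi \cite{Takagi}. Their stability thresholds were found by Iron, Ward and Wei \cite{IWW} and justified by Wei and Winter \cite{WW07}. Ward and Wei \cite{WW03} used a nonlocal eigenvalue problem (NLEP) to study the oscillations that appear when the ratio $\tau$ of inhibitor lifetime to activator lifetime is increased. Periodic pulse patterns were treated by Floquet methods in \cite{PD,RDR}. Recently, Chi, Kong and Wei \cite{CKW} classified the one-dimensional NLEP with a constant complex multiplier.

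Bressloff \cite{B} extended the formal part of this theory to the hybrid model. He argued that the $O(1)$ eigenvalues of an $N$-spike solution are stable for $\tau$ below an unspecified constant, and that for sufficiently fast switching a Hopf bifurcation follows. The argument is formal in the small activator diffusivity $\epsilon^2$, and it rests in part on numerical plots. We know of no later stability result for these solutions.

Here we show that finite transport speed can remove the oscillatory instability at $\tau=O(1)$ altogether, and we determine exactly when it does. Let $v$ be the speed of the inhibitor, $\alpha$ its switching rate, $\mu_2$ its degradation rate, and $2L/N$ the spacing of the spikes. Define
\begin{equation}\label{Hdim}
\calH=2\sqrt{\frac{\mu_2}{\mu_2+2\alpha}}\,
\tanh\left(\frac{L\sqrt{\mu_2(\mu_2+2\alpha)}}{Nv}\right)
\tanh\left(\frac{L(\mu_2+\alpha)}{Nv}\right).
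\end{equation}
We prove that {\em the $N$-spike solution is stable for every $\tau>0$ in the limit $\epsilon\to0$ if and only if $\calH\geq1$}. When $\calH>1$, nonlinear stability holds up to $\tau$ of order $1/\epsilon$, and no further. This regime cannot be seen from the NLEP in \cite{B}, because a factor is missing from its multiplier. For $\calH<1$ we give an explicit lower bound for the Hopf threshold, find its asymptotics as $\calH\uparrow1$, and show that it need not be the only threshold.

The model is set out in section 2, and section 3 gives the estimates we need for the steady state. In section 4 we state the main result (Theorem \ref{main}), reduce the full stability problem to a scalar equation, and compare the two sides of that equation by means of a parabola that separates their ranges. The oscillatory regime is described in Theorem \ref{hopf}.

\section{Model}

Let $P$ be the concentration of activator on $[-L,L]$, and let $A_\pm$ be the concentrations of right-moving and left-moving inhibitor. The model of \cite{BB16,B} is
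\begin{align*}
\partial_tP&=D_P\partial_x^2P+\rho_1P^2/(A_++A_-)-\mu_1P,\\
\partial_tA_\pm&=\mp v\partial_xA_\pm+\alpha(A_\mp-A_\pm)+\rho_2P^2-\mu_2A_\pm,
\end{align*}
with positive constants and with $\partial_xP=0$, $A_+=A_-$ at $x=\pm L$. Put $A=A_++A_-$ and $J=v(A_+-A_-)$. Measuring length in units of $L$ and time in units of $1/\mu_1$, and rescaling the three fields, we obtain
\begin{subequations}\label{model}
\begin{align}
\partial_tP&=\epsilon^2\partial_x^2P-P+P^2/A,\\
\tau\,\partial_tA&=-\partial_xJ-A+P^2/\epsilon,\\
r\tau\,\partial_tJ&=-D\partial_xA-J,
\end{align}
\end{subequations}
on $[-1,1]$, with $\partial_xP=J=0$ at $x=\pm1$. The parameters are
\[
\epsilon^2=\frac{D_P}{\mu_1L^2},\quad \tau=\frac{\mu_1}{\mu_2},\quad
r=\frac{\mu_2}{\mu_2+2\alpha}\in(0,1),\quad D=\frac{v^2}{L^2\mu_2(\mu_2+2\alpha)}.
\]
Setting $r=0$ gives the classical GM model, and $r\tau$ is the constant $\widehat\tau$ of \cite{B}. Since $D$ and $r$ depend only on the inhibitor, we hold them fixed when varying $\tau$.

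For an $N$-spike solution we write
\[
\ell=\frac1N,\quad \kappa=\frac1{\sqrt D},\quad s=\kappa\ell,\quad T=\tanh s,\quad
m=\frac{1+r}{2\sqrt r},\quad \sigma=sm,
\]
so that (\ref{Hdim}) becomes
\begin{equation}\label{H}
\calH=2\sqrt r\,T\tanh\sigma=(1+r)\,T\,\frac{\tanh(sm)}{m}.
\end{equation}
Put $s_*=\ln(1+\sqrt2)$, so that $2\tanh^2s_*=1$ and $\cosh2s_*=3$. Since $m>1$ and $\tanh x/x$ is decreasing, we have $\calH<2T^2$. Also $\calH<2\sqrt r$. Hence
\begin{equation}\label{Himplies}
\calH\geq1\quad\Longrightarrow\quad s>s_*\ \text{ and }\ r>1/4.
\end{equation}
The second form of (\ref{H}) shows that $\calH$ increases with $r$. For each $s>s_*$ there is therefore a unique $r_c(s)\in(1/4,1)$ at which $\calH=1$, and $r_c\to1/4$ as $s\to\infty$. At fixed $D$, the condition $\calH\geq1$ reads $\alpha\leq\mu_2(1/r_c-1)/2$. For widely spaced spikes this bound tends to $3\mu_2/2$.

Unless stated otherwise, constants $C,c>0$ and implied constants may depend on $N,D,r$, but not on $\epsilon$, $\tau$ or the eigenvalue parameter.

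\section{Existence of an $N$-spike solution}

Steady states of (\ref{model}) are those of the GM model, together with $J=-DA'$. Their existence is known \cite{Takagi,WW07}. We include a short construction in order to have the estimates below.

The symmetric solution consists of $N$ copies of an even, $2\ell$-periodic profile, centered at the points $-1+(2n-1)\ell$, $n=1,\ldots,N$. Take one center as the origin and put $y=x/\epsilon\in I_\epsilon=(-\ell/\epsilon,\ell/\epsilon)$. Write $P=Up_\epsilon(y)$ and $A=Ua_\epsilon(y)$ with $U=T/(3\kappa)$. The periodic Green's function of $1-D\partial_x^2$ turns the steady-state equations into
\begin{equation}\label{steady}
p_\epsilon''-p_\epsilon+\frac{p_\epsilon^2}{a_\epsilon}=0,\qquad
a_\epsilon(y)=\frac12\int_{I_\epsilon}k(\epsilon(y-y'))\,p_\epsilon(y')^2\,dy',
\end{equation}
where $k(x)=(T/3)\sum_{n\in\mathbb Z}\e^{-\kappa|x-2n\ell|}$ and $k(0)=1/3$. The limiting profile is $p(y)=\frac32\sech^2(y/2)$, for which
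\[
p''-p+p^2=0,\qquad \int p^2=6,\qquad \int p^3=\frac{36}5,\qquad\int p'^2=\frac65.
\]
We use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm. A tilde denotes multiplication by $\eta_0(\epsilon y)$, where $\eta_0$ is a fixed smooth even cutoff, supported in $(-\ell,\ell)$ and equal to one on $[-\ell/2,\ell/2]$.

\begin{proposition}\label{exist}
For small $\epsilon$, equation (\ref{steady}) has a positive, even, periodic solution with $a_\epsilon\geq c$ and
\begin{gather*}
\|p_\epsilon-p\|_{H^2}\leq C\epsilon,\qquad p_\epsilon+|p_\epsilon'|\leq C\e^{-|y|/2},\\
|a_\epsilon-1|\leq C\epsilon(1+|y|),\qquad |a_\epsilon'|\leq C\epsilon.
\end{gather*}
\end{proposition}

\begin{proof}
Regard the first expression in (\ref{steady}) as a map from even periodic $H^2$ functions to even $L^2$ functions. The kernel $k$ is Lipschitz and bounded below by a positive constant. Hence the map has uniformly bounded second derivative near $\tilde p$, and its value at $\tilde p$ is $O(\epsilon)$. Its derivative there is within $O(\epsilon)$ of $\phi\mapsto\phi''-\phi+2p\phi-\frac13p^2\int p\phi$. This operator has a uniformly bounded inverse by Lemma \ref{uniform}(i) below, with $\lambda=0$ and $\chi=2$; that part of the lemma does not use the present proposition. The contraction principle gives $p_\epsilon$ and the $H^2$ bound.

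Positivity follows from $(1-\partial_y^2)p_\epsilon=p_\epsilon^2/a_\epsilon$. Outside a fixed interval we have $p_\epsilon/a_\epsilon\leq3/4$, so comparison with $\cosh((\ell/\epsilon-|y|)/2)$ gives the decay of $p_\epsilon$. Integrating the equation from the endpoint gives that of $p_\epsilon'$. The bounds on $a_\epsilon$ follow from (\ref{steady}).
\end{proof}

\section{Linear stability analysis}

Perturbations of $(P,A,J)$ of the form $\e^{\lambda t}(\Phi,\Psi,\Lambda)$ satisfy
\begin{subequations}\label{lin}
\begin{align}
(1+\lambda)\Phi&=\epsilon^2\Phi''+2(P/A)\Phi-(P/A)^2\Psi,\\
(1+\tau\lambda)\Psi&=-\Lambda'+2P\Phi/\epsilon,\\
(1+r\tau\lambda)\Lambda&=-D\Psi',
\end{align}
\end{subequations}
with $\Phi'(\pm1)=\Lambda(\pm1)=0$. For comparison, we recall what happens in the classical case $r=0$ \cite{IWW,WW03,WW07}.
\smallskip

\noindent{\bf Small eigenvalues.} There are $N$ eigenvalues of order $\epsilon^2$, which describe the drift of the spikes. For $N\geq2$ they are negative when $D<D_N^*:=(Ns_*)^{-2}$, that is, when $s>s_*$. A single spike has no such threshold, and we set $D_1^*=\infty$.
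\smallskip

\noindent{\bf Large eigenvalues.} For small $\tau$ the $O(1)$ eigenvalues are stable when $D$ is below a larger threshold $D_N$. For every $D$, they are unstable once $\tau$ exceeds a constant independent of $\epsilon$.
\smallskip

We call the $N$-spike solution {\em stable} if it is locally exponentially stable for the nonlinear system (\ref{model}) in the space $\mathcal X=H^1\times H^1\times H^1_0$. We call it {\em unstable} if (\ref{lin}) has an eigenvalue with $\Re\lambda>0$ and the solution is nonlinearly unstable in $\mathcal X$.

\begin{theorem}\label{main}
Fix $N\geq1$, $D>0$ and $r\in(0,1)$.
\begin{itemize}
\item[(a)] If $\calH>1$, there are $\epsilon_0,c_*,C_*>0$ such that, for $\epsilon<\epsilon_0$, the $N$-spike solution is stable for all $0<\tau\leq c_*/\epsilon$ and unstable for all $\tau\geq C_*/\epsilon$.
\item[(b)] If $\calH=1$, then for each $\tau>0$ it is stable for all sufficiently small $\epsilon$.
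\item[(c)] If $\calH<1$, there are $\epsilon_0,\bar\tau>0$ such that it is unstable for all $\epsilon<\epsilon_0$ and all $\tau\geq\bar\tau$.
\end{itemize}
\end{theorem}

As the system is partly hyperbolic, we first check that the eigenvalues decide stability.

\begin{lemma}\label{nonlin}
Fix $\epsilon$ and $\tau$. The $N$-spike solution is stable if (\ref{lin}) has no eigenvalue with $\Re\lambda\geq0$. It is unstable if there is one with $\Re\lambda>0$.
\end{lemma}

\begin{proof}
For the uncoupled equations $\tau A_t=-J_x-A$, $r\tau J_t=-DA_x-J$, the energy $\|A\|^2+r\|J\|^2/D$ decays at least like $\e^{-2t/\tau}$. The same decay holds on the domain $H^1\times H_0^1$ of the generator, so the resolvent on that space is bounded on $\Re\lambda\geq0$. The resolvent of $\epsilon^2\partial_x^2-1$ on $H^1$ has norm at most $1/|1+\lambda|$ there. Both resolvents are compact, and the coupling terms are bounded on $\mathcal X$. Eliminating $(\Psi,\Lambda)$ and using a Neumann series, we see that the full resolvent is bounded for large $|\lambda|$ with $\Re\lambda\geq0$.

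If there are no eigenvalues in this half-plane, the resolvent is bounded on all of it. On a Hilbert space this implies exponential decay of the semigroup \cite{Pruss}. The nonlinear terms are smooth on $\mathcal X$ near the steady state, so Duhamel's formula gives stability. For the second claim we use the theorem of \cite{SS}: if the generator of a $C_0$ semigroup has spectrum in $\Re\lambda>0$, and the nonlinearity is continuous and quadratically small in the same norm, then the equilibrium is unstable.
\end{proof}

\subsection{Derivation of the nonlocal eigenvalue problem}

Extend an eigenfunction $(\Phi,\Psi)$ evenly across $x=\pm1$. It then has period $4=2N\cdot2\ell$, and can be decomposed under translation by $2\ell$, as in Floquet theory \cite{PD}. Reflection exchanges the Floquet phases $\pm\beta$, so it is enough to consider $\beta_j=\pi j/N$ for $j=0,\ldots,N$. The component with $j=0$ is even about each spike, and the component with $j=N$ is odd. Conversely, adding any such component to its reflection about $x=-1$ gives an eigenfunction of (\ref{lin}).

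Accordingly, let $V_j$ be the set of $\phi\in H^2(I_\epsilon)$ with $(\phi,\phi')(\ell/\epsilon)=\e^{i\beta_j}(\phi,\phi')(-\ell/\epsilon)$. We require $\phi$ to be even if $j=0$ and odd if $j=N$.

Let $\Re\lambda\geq0$ and $z=\tau\lambda$. Using principal square roots, define
\[
\theta=\sqrt{1+z}\,\sqrt{1+rz},\qquad \zeta=\frac{\sqrt{1+rz}}{\sqrt{1+z}},\qquad K=|\zeta|^2.
\]
The point $\zeta^2=r+(1-r)/(1+z)$ lies in the disc with diameter $[r,1]$, so $r\leq K\leq1$. From $\theta\zeta=1+rz$ and $\theta\bar\zeta=K(1+z)$ we get
\begin{equation}\label{thetazeta}
2\Re\theta\,\Re\zeta\geq1+K,\quad\text{with equality if }\Re z=0.
\end{equation}
In particular $\Re\theta\geq1$. We also have $\theta'=(\zeta+r/\zeta)/2$ and $|\zeta'|\leq(1-r)/2$.

The Green's function of $(1+z)-D(1+rz)^{-1}\partial_x^2$ on the line is $\frac12\kappa\zeta\e^{-\kappa\theta|x|}$. Solving (\ref{lin}b,c) with $\Phi=\phi(y)$, $\phi\in V_j$, therefore gives
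\begin{gather*}
\Psi=\calK_z\phi:=\int_{I_\epsilon}k_j(\epsilon(y-y');z)\,p_\epsilon(y')\phi(y')\,dy',\\
k_j(x;z)=\frac{T\zeta}3\sum_{n\in\mathbb Z}\e^{in\beta_j}\e^{-\kappa\theta|x-2n\ell|}.
\end{gather*}
With $W=p_\epsilon/a_\epsilon$ and $\L_\epsilon=\partial_y^2-1+2W$, problem (\ref{lin}) is equivalent to
\[
\B(\lambda)\phi:=(\L_\epsilon-\lambda-W^2\calK_z)\phi=0,\qquad \phi\in V_j,\quad 0\leq j\leq N.
\]
For $|x|\leq2\ell$ we have
\begin{equation}\label{kbounds}
\begin{gathered}
|k_j(x;z)|+|\partial_xk_j(x;0)|\leq C,\\
|k_j(x;z)-k_j(x;0)|+|\partial_xk_j(x;z)-\partial_xk_j(x;0)|\leq C|z|.
\end{gathered}
\end{equation}
Indeed, for $|z|\leq1$ one differentiates the series in $z$, and for $|z|\geq1$ one uses $|\theta\zeta|\leq1+|z|$. Thus $W^2\calK_z$ is uniformly bounded on $L^2$. Since $\L_\epsilon$ is self-adjoint and uniformly bounded above, all eigenvalues with $\Re\lambda\geq0$ lie in a half-disc $\mathcal D=\{\Re\lambda\geq0,\ |\lambda|\leq C\}$ independent of $\epsilon$ and $\tau$.

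Summing the series at $x=0$ gives the multiplier
\begin{equation}\label{chi}
\begin{split}
\chi_j(z):=6k_j(0;z)&=2T\sqrt{\frac{1+rz}{1+z}}\;\frac{\sinh2s\theta}{\cosh2s\theta-\cos\beta_j}\\
&=T\zeta\left[\coth\left(s\theta+\tfrac i2\beta_j\right)+\coth\left(s\theta-\tfrac i2\beta_j\right)\right].
\end{split}
\end{equation}
It satisfies $|\chi_j|\leq2$. Put $\L_0=\partial_y^2-1+2p$ and
\[
\M(\lambda,\chi)\phi=\L_0\phi-\lambda\phi-\frac\chi6\,p^2\int p\phi.
\]
Proposition \ref{exist} and (\ref{kbounds}) give
\begin{equation}\label{close}
\|\B(\lambda)-\M(\lambda,\chi_j(z))\|_{L^2\to L^2}\leq C\epsilon(1+|z|).
\end{equation}
The NLEP is the equation $\M(\lambda,\chi_j(\tau\lambda))\phi=0$ on the whole line.

The factor $\sqrt{1+rz}$ in (\ref{chi}) is absent from equation (57) of the arXiv version of \cite{B}, although it follows from equations (48) and (54) there. The omission does not affect $\lambda=0$, so it does not affect the critical rate $\alpha_c$ of \cite{B}, which records whether $D$ can reach $D_N$. It does change the behavior at large $z$. Without the factor, $\chi_0(z)\to0$ as $z\to+\infty$, and the argument for Theorem \ref{main}(c) would predict instability at large $\tau$ for every $D$ and $r$.

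We now turn the NLEP into a scalar equation. Recall that the spectrum of $\L_0$ is $\{5/4,-3/4\}\cup(-\infty,-1]$ on even functions, and $\{0\}\cup(-\infty,-1]$ on odd functions, with kernel spanned by $p'$. The eigenvalues are simple. Moreover $\L_0p=p^2$ and $\L_0p_1=p$, where $p_1=p+yp'/2$. Define
\[
\Pi(\chi)=\Re\chi-\tfrac15(\Im\chi)^2 .
\]

\begin{lemma}\label{F}
There is a function $F(\lambda)=1-\lambda/h(\lambda)$, analytic near $\{\Re\lambda\geq0\}$ and real for real $\lambda$, with the following properties for $\Re\lambda\geq0$.
\begin{itemize}
\item[(i)] $\M(\lambda,\chi)\phi=0$ has a nonzero even solution in $H^2(\mathbb R)$ if and only if $\chi=F(\lambda)$.
\item[(ii)] $F(\lambda)=1-\frac34\lambda-\frac9{16}\nu\lambda^2+O(\lambda^3)$, where $\nu=\frac{4\pi^2}{135}-\frac19<0.182$.
\item[(iii)] $1/h(\lambda)$ lies in the disc with diameter $[3/4,5/6]$, and $\Pi(F(\lambda))\leq1$.
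\end{itemize}
\end{lemma}

Here $F=1/f$, where $f$ is the function used in \cite{WW03,B}. The shape of the curve $F(i\omega)$ is determined for general exponents in \cite{CKW}. What we need in addition is the explicit parabola in (iii). The proof uses the familiar device of restricting $\L_0$ to $p^\perp$; compare \cite{Weinstein,Wei99}.

\begin{proof}
Let $\L_\perp$ be the compression of $\L_0$ to the even functions orthogonal to $p$. Its essential spectrum is $(-\infty,-1]$. We have $\langle\L_0p_1,p_1\rangle=9/2>0$, and $\langle\L_0p_1,\psi\rangle=0$ for $\psi\perp p$. If some nonzero even $\psi\perp p$ had $\langle\L_0\psi,\psi\rangle\geq0$, then $\L_0$ would be nonnegative on a two-dimensional space of even functions, which is impossible. Hence $\L_\perp\leq-c$.

Write $\phi=tp+\psi$ with $\psi\perp p$, and let $q=p^2-\frac65p$, so that $q\perp p$. The two components of $\M\phi=0$ are
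\[
(\lambda-\L_\perp)\psi=t(1-\chi)q,\qquad \tfrac{36}5t(1-\chi)+\langle\psi,q\rangle=6\lambda t.
\]
There is a nonzero solution exactly when $(1-\chi)h(\lambda)=\lambda$, where
\[
h(\lambda)=\frac65+\frac16\langle(\lambda-\L_\perp)^{-1}q,q\rangle=\frac65+\int_c^\infty\frac{d\varrho(\xi)}{\lambda+\xi}
\]
for a positive measure $\varrho$. Since $\Re h\geq6/5$, this proves (i).

For small $\lambda$, solving $\M\phi=0$ directly gives
\[
\frac1{F(\lambda)}=\frac16\langle(\L_0-\lambda)^{-1}p^2,p\rangle=1+\frac\lambda6\langle p_1,p\rangle+\frac{\lambda^2}6\|p_1\|^2+O(\lambda^3).
\]
From $\int y^2p'^2=2\pi^2/5$ we get $\|p_1\|^2=3+\pi^2/10$, and (ii) follows. Thus $h(0)=4/3$ and $\int\xi^{-2}d\varrho=-h'(0)=\nu$.

The point $\xi/(\lambda+\xi)$ lies in the disc with diameter $[0,1]$. So $h$ lies in the disc with diameter $[6/5,4/3]$, which gives the claim about $1/h$ and also $|\Im h|\leq\Re h/18$. Write $\lambda=\lambda_R+i\lambda_I$. Then $\Im h=-n\lambda_I$, where $n=\int|\lambda+\xi|^{-2}d\varrho\in[0,\nu]$. Therefore
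\[
\Re F-1=\frac{n\lambda_I^2-\lambda_R\Re h}{|h|^2}\leq\frac{\nu\lambda_I^2}{|h|^2},\qquad
|\Im F|=\frac{|\lambda_I|(\Re h+n\lambda_R)}{|h|^2}\geq\frac{|\lambda_I|\Re h}{|h|^2}.
\]
It follows that $\Re F-1\leq\frac{325}{324}\nu(\Im F)^2\leq\frac15(\Im F)^2$.
\end{proof}

The characteristic equations are thus
\begin{equation}\label{char}
F(\lambda)=\chi_j(\tau\lambda),\qquad j=0,\ldots,N-1.
\end{equation}
To justify them, let $e=\widetilde{p_\epsilon'}$ be the approximate translation mode, and let $Q$ be the orthogonal projection onto $e^\perp$.

\begin{lemma}\label{uniform}
Let $\calS$ be a compact set of pairs $(\lambda,\chi)$ with $\Re\lambda\geq0$ and $\chi\neq F(\lambda)$. There is a constant $C_\calS$ such that, for small $\epsilon$, for $(\lambda,\chi)\in\calS$ and for $\phi\in V_j$,
\begin{itemize}
\item[(i)] $\|\phi\|_{H^2}\leq C_\calS\|\M(\lambda,\chi)\phi\|$ if $j=0$, or if $\lambda\neq0$ throughout $\calS$;
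\item[(ii)] $\|\phi\|_{H^2}\leq C_\calS\|Q\M(\lambda,\chi)\phi\|$ if $\phi\perp e$.
\end{itemize}
For $j=N$ the condition $\chi\neq F(\lambda)$ is not needed.
\end{lemma}

\begin{proof}
The equation controls $\phi''$, so it is enough to bound $\|\phi\|$. In case (ii) this uses $|\langle\M\phi,e\rangle|\leq C\|\phi\|$. Suppose that $\epsilon_n\to0$ and $\|\phi_n\|=1$, while the right-hand side tends to zero. Along a subsequence, $(\lambda_n,\chi_n)\to(\lambda,\chi)\in\calS$, and $\phi_n$ converges locally uniformly to some $\phi\in H^2(\mathbb R)$. Pairing the equation with $\phi_n$ gives $1\leq C\int p|\phi_n|^2+o(1)$, so $\phi\neq0$.

The limit satisfies $\M(\lambda,\chi)\phi=c'p'$, where $c'=0$ in case (i) and $\phi\perp p'$ in case (ii). Its even part vanishes by Lemma \ref{F}(i), or by parity if $j=N$. Its odd part solves $(\L_0-\lambda)\phi=c'p'$, and so vanishes in both cases. This is a contradiction.
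\end{proof}

These operators are Fredholm of index zero, so the estimates imply invertibility. By (\ref{close}), they hold for $\B(\lambda)$ too when $\epsilon(1+|z|)$ is small.

\begin{proposition}\label{reduce}
(i) Let $D<D_N^*$, and let $\calS$ be as in Lemma \ref{uniform}. There are $\epsilon_0,c_*>0$ such that the $N$-spike solution is stable whenever $\epsilon<\epsilon_0$, $\epsilon\tau\leq c_*$, and $(\lambda,\chi_j(\tau\lambda))\in\calS$ for all $\lambda\in\mathcal D$ and $0\leq j<N$. In particular, if $\tau$ is fixed and (\ref{char}) has no root with $\Re\lambda\geq0$, the solution is stable for small $\epsilon$.

(ii) If $\tau$ is fixed and (\ref{char}) has a root with $\Re\lambda>0$, the solution is unstable for small $\epsilon$.
\end{proposition}

\begin{proof}
(i) Let $\lambda\in\mathcal D$, so that $\epsilon|z|\leq Cc_*$. For $j=0$, Lemma \ref{uniform}(i) shows that $\B(\lambda)$ is invertible. For $j\geq1$, the operator $Q\B(\lambda)Q$ is uniformly invertible on $e^\perp$. Hence $\lambda$ is an eigenvalue exactly when
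\[
d(\lambda):=\langle\B(\lambda)(e+\psi_\lambda),e\rangle=0,\qquad \psi_\lambda=-(Q\B(\lambda)Q)^{-1}Q\B(\lambda)e.
\]

{\em Dependence on $\lambda$.} Differentiating (\ref{steady}) gives
\begin{equation}\label{transl}
\L_\epsilon p_\epsilon'=W^2a_\epsilon',\qquad a_\epsilon'=\int k_0(\epsilon(y-y');0)\,p_\epsilon p_\epsilon'\,dy'.
\end{equation}
Thus $\L_\epsilon e=O(\epsilon)$. By parity, $\int p_\epsilon e=\int W^2e=0$, so we may subtract a constant from the kernel in each of the following expressions. Then (\ref{kbounds}) gives, for $\psi\perp e$,
\begin{align*}
\|\B(0)e\|&\leq C\epsilon,&\|(\B(\lambda)-\B(0))e+\lambda e\|&\leq C\epsilon|z|,\\
|\langle\B(0)\psi,e\rangle|&\leq C\epsilon\|\psi\|,&|\langle(\B(\lambda)-\B(0))\psi,e\rangle|&\leq C\epsilon|z|\,\|\psi\|.
\end{align*}
Also $\|\B(\lambda)-\B(0)\|\leq C(|\lambda|+|z|)$. It follows that $\|\psi_0\|\leq C\epsilon$ and $\|\psi_\lambda-\psi_0\|\leq C\epsilon(|\lambda|+|z|)$, and hence that
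\begin{equation}\label{dlambda}
d(\lambda)=d(0)-\lambda\left(\tfrac65+O(\epsilon+\epsilon\tau)\right).
\end{equation}

{\em The value at $\lambda=0$.} Put $\Gamma=\cosh2s$. For $|x|\leq2\ell$,
\[
k_j(x;0)=\frac T3\left[-\sinh\kappa|x|+g_j\cosh\kappa x+i\hat g_j\sinh\kappa x\right],
\]
where
\[
g_j=\frac{\sinh2s}{\Gamma-\cos\beta_j},\qquad\hat g_j=\frac{\sin\beta_j}{\Gamma-\cos\beta_j},\qquad
\chi_j(0)=2Tg_j=\frac{2(\Gamma-1)}{\Gamma-\cos\beta_j}.
\]
The difference $k_j-k_0$ is smooth there. Using (\ref{transl}) and integrating by parts, we find
\[
\B(0)e=-\epsilon\kappa T\,\frac{\|p_\epsilon\|^2}6\,W^2\left[i\hat g_j+\epsilon\kappa(g_j-g_0)y\right]+O(\epsilon^3).
\]
Since $\int yp^2p'=-12/5$, this gives
\[
\langle\B(0)e,e\rangle=\tfrac{12}5\epsilon^2\kappa^2T(g_j-g_0)+O(\epsilon^3).
\]
If $j=N$, then $\hat g_j=0$ and $\psi_0=O(\epsilon^2)$. If $j<N$, then $\B(0)\tilde p_\epsilon=(1-\chi_j(0))W^2+O(\epsilon)$, so that
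\[
\psi_0=\frac{i\epsilon\kappa T\hat g_j}{1-\chi_j(0)}\,\tilde p_\epsilon+O(\epsilon^2).
\]
By parity, only the odd part of $k_j$ contributes to $\langle\B(0)\tilde p_\epsilon,e\rangle$, which equals $\frac{24}5i\epsilon\kappa T\hat g_j+O(\epsilon^2)$. Collecting terms and using $T=1/g_0$, we obtain
\begin{equation}\label{d0}
\begin{split}
d(0)&=\frac{12}5\epsilon^2\kappa^2T\left[g_j-g_0+\frac{2\hat g_j^2}{2g_j-g_0}\right]+O(\epsilon^3)\\
&=-\frac{12}5\epsilon^2\kappa^2\,\frac{1-\cos\beta_j}{\Gamma+1}\cdot\frac{\Gamma-3}{\Gamma-2+\cos\beta_j}+O(\epsilon^3).
\end{split}
\end{equation}
For $j=N$, the term in $\hat g_j$ is omitted and the last fraction is read as $1$. Formula (\ref{d0}) recovers the drift threshold of \cite{IWW}.

Since $D<D_N^*$, either $\Gamma>3$ or $j=N=1$. In both cases the coefficient of $\epsilon^2$ is negative. By (\ref{dlambda}), $d$ has no zero in $\mathcal D$ when $\epsilon_0$ and $c_*$ are small. Lemma \ref{nonlin} completes the proof of (i).

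(ii) Let $\lambda_0$ be the root. Choose a closed disc in $\Re\lambda>0$, centered at $\lambda_0$, with no root on its boundary. On the boundary, $\B(\lambda)^{-1}$ is bounded uniformly in $\epsilon$ by Lemma \ref{uniform}(i). If $\B(\lambda)$ were invertible throughout the disc, the maximum principle would give the same bound at $\lambda_0$. But the NLEP eigenfunction $\phi$ satisfies $\|\B(\lambda_0)\tilde\phi\|\to0$. So the disc contains an eigenvalue.
\end{proof}

\subsection{Stability conditions}

By Lemma \ref{F}, the values of $F$ lie on or to the left of the parabola $\Pi=1$. We now show that the multipliers lie to its right when $\calH\geq1$.

Let $z=i\Omega$ with $\Omega\geq0$, and write $\theta_R=\Re\theta$. As $t$ ranges over $\mathbb R$, the point $2T\zeta\coth(s\theta_R+it)$ traces the boundary of a disc $\Delta(\Omega)$. By (\ref{chi}), $\chi_0(i\Omega)$ lies on this circle, and each $\chi_j(i\Omega)$ is the midpoint of a chord. The disc has radius $R$ and leftmost point $X_0-iY_0$, where
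\begin{equation}\label{disc}
\begin{gathered}
R=\frac{2T|\zeta|}{\sinh2s\theta_R},\qquad Y_0=2T|\Im\zeta|\coth2s\theta_R,\\
X_0=2T\Re\zeta\,\tanh s\theta_R-\frac{2T(|\zeta|-\Re\zeta)}{\sinh2s\theta_R}.
\end{gathered}
\end{equation}
Every point $X-iY$ of the disc satisfies
\begin{equation}\label{indisc}
X\geq X_0+\frac{(Y-Y_0)^2}{2R}.
\end{equation}

\begin{lemma}\label{key}
Suppose that $s\geq s_*$, $r\geq1/4$ and $\calH\geq3/4$. Then every $\chi=X-iY\in\Delta(\Omega)$ satisfies
\begin{equation}\label{keyineq}
\Pi(\chi)\geq\calH+\left(\calH-\frac34\right)\frac{K-r}{1+r}+\frac45\left(Y-\frac54Y_0\right)^2.
\end{equation}
If $\calH\geq1$, then $\Pi(\chi_j(z))>\calH$ for all $j$ and all $z$ with $\Re z\geq0$.
\end{lemma}

\begin{proof}
For $z=i\Omega$, the point $\zeta^2$ lies on the circle with diameter $[r,1]$, so $K^2-(1+r)\Re\zeta^2+r=0$ and $K>r$. Together with (\ref{thetazeta}), this yields
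\begin{equation}\label{ids}
(\Im\zeta)^2=\frac{(1-K)(K-r)}{2(1+r)},\quad
\Re\zeta=\frac{1+K}{2\theta_R},\quad
\theta_R^2=\frac{(1+K)(1+r)}{2(K+r)}.
\end{equation}
In particular $1\leq\theta_R\leq m$. Concavity gives $\tanh s\theta_R\geq(\theta_R/m)\tanh\sigma$, and therefore
\[
2T\Re\zeta\,\tanh s\theta_R\geq(1+K)\,T\,\frac{\tanh\sigma}m=\calH+\calH\,\frac{K-r}{1+r}.
\]
Next, $2T/\sinh2s\theta_R\leq1-T^2\leq1/2$ and $2T\coth2s\theta_R\leq1+T^2\leq2$. Thus $R\leq1/2$ and $Y_0\leq2|\Im\zeta|$. Since $|\zeta|\geq1/2$, we also have $|\zeta|-\Re\zeta\leq2(\Im\zeta)^2$. Using $1-K\leq3/4$ in (\ref{ids}), we obtain
\begin{equation}\label{X0}
X_0-\frac{Y_0^2}4\geq\calH+\calH\,\frac{K-r}{1+r}-2(\Im\zeta)^2\geq\calH+\left(\calH-\frac34\right)\frac{K-r}{1+r}.
\end{equation}
Inequality (\ref{keyineq}) follows from (\ref{indisc}), (\ref{X0}) and the identity
\[
(Y-Y_0)^2-\tfrac15Y^2=\tfrac45\left(Y-\tfrac54Y_0\right)^2-\tfrac14Y_0^2.
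\]

If $\calH\geq1$, the hypotheses hold by (\ref{Himplies}). By (\ref{keyineq}) and conjugation, $\Pi(\chi_j)>\calH$ on the imaginary axis. The function $\Pi(\chi_j(z))$ is bounded and continuous on the closed half-plane, and it is superharmonic because its Laplacian is $-\frac25|\chi_j'|^2$. The Phragm\'en-Lindel\"of principle and the strong minimum principle extend the inequality to $\Re z>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\calH\geq1$, then $D<D_N^*$ by (\ref{Himplies}). Lemmas \ref{F} and \ref{key} show that (\ref{char}) has no root with $\Re\lambda\geq0$, whatever the value of $\tau$. Proposition \ref{reduce}(i) gives (b). If $\calH>1$, the single compact set
\[
\calS=\mathcal D\times\{\chi:\ |\chi|\leq2,\ \Pi(\chi)\geq\calH\}
\]
serves for all $\tau$. This gives the stability assertion in (a).

For the instability in (a), take $j=0$ and $|\lambda-5/4|\leq1/4$. The map from $2P\Phi/\epsilon$ to $\Psi$ is a Fourier multiplier with symbol $[1+z+D\xi^2/(1+rz)]^{-1}$, whose modulus is at most $1/\Re z\leq1/\tau$. Therefore
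\[
\B(\lambda)=\M(\lambda,0)+O\left(\epsilon+(\epsilon\tau)^{-1}\right).
\]
By Lemma \ref{F}(i), the only zero of $F$ in this disc is its center. The argument for Proposition \ref{reduce}(ii) gives an eigenvalue in the disc when $\epsilon$ and $(\epsilon\tau)^{-1}$ are small.

Now let $\calH<1$. We claim that $\chi_0(z)=2T\zeta\coth s\theta$ takes the value $1$ at some $z_0$ with $\Re z_0>0$. If $2T\sqrt r<1$, this follows from $\chi_0(0)=2$ and $\chi_0(+\infty)=2T\sqrt r$. Otherwise, write the equation $\chi_0=1$ as
\[
\e^{2s\theta}=\frac{1+2T\zeta}{1-2T\zeta}.
\]
For large $z$, with $b=(1-r)/(2r)$,
\begin{equation}\label{large}
\theta=\sqrt r\,z+m+O(z^{-1}),\qquad \zeta=\sqrt r\left(1+b/z+O(z^{-2})\right).
\end{equation}
So the equation has the form $\e^{2s\sqrt rz}=c'z^k(1+O(1/z))$ with $c'\neq0$. Here $k=1$ if $2T\sqrt r=1$. If $2T\sqrt r>1$, then $k=0$ and
\[
|c'|=\e^{-2\sigma}\,\frac{2T\sqrt r+1}{2T\sqrt r-1},
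\]
which exceeds $1$ precisely because $\calH<1$. Taking logarithms and applying Rouch\'e's theorem gives roots $z_n\to\infty$ with $2s\sqrt r\,\Re z_n=\ln|c'|+k\ln|z_n|+o(1)$. This is positive for large $n$, and the claim follows.

Choose a closed disc about $z_0$ in $\Re z>0$ with $\chi_0\neq1$ on its boundary. Since $F(0)=1$, the pairs $(z/\tau,\chi_0(z))$, for $z$ on the boundary and $\tau$ large, lie in one set $\calS$ as in Lemma \ref{uniform}. The error in (\ref{close}) is $O(\epsilon)$, uniformly in $\tau$. Hence $\B(z/\tau)^{-1}$ is uniformly bounded on the boundary for $j=0$. At the center, $\|\B(z_0/\tau)\tilde p\|=O(\epsilon+1/\tau)$, because $\L_0p=p^2$. The maximum principle argument gives an unstable eigenvalue, which proves (c).
\end{proof}

\subsection{Oscillatory instabilities}

Suppose that $\calH<1$ and $D<D_N^*$. Let $\tau_H$ be the infimum of the values of $\tau$ for which (\ref{char}) has a root with $\Re\lambda\geq0$. For $s>s_*$, evaluate $\sigma$ and $b=(1-r)/(2r)$ at $r=r_c(s)$, and set
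\begin{gather*}
\gamma_1=b+\frac{b^2}2\left(1-\frac{2\sigma}{\sinh2\sigma}-\frac1{2\sinh^2\sigma}\right),\qquad
\gamma_2=b\coth\sigma\coth2\sigma,\\
\gamma_3=\sinh^2\sigma,\qquad
\Theta(s)=\frac32\left[\sqrt{(\gamma_1+\gamma_3\gamma_2^2)(\gamma_3-\nu)}-\gamma_2\gamma_3\right].
\end{gather*}

\begin{theorem}\label{hopf}
\begin{itemize}
\item[(a)] We have $3/8<\tau_H<\infty$. For each $\tau<\tau_H$, the $N$-spike solution is stable for small $\epsilon$. At $\tau=\tau_H$, equation (\ref{char}) has roots in the closed right half-plane, and all of them are purely imaginary and nonzero.
\item[(b)] Fix $s>s_*$ and let $r\uparrow r_c(s)$. Then $(1-\calH)\,\tau_H\to\Theta(s)>0$. For $r$ close to $r_c$, the critical roots belong only to the synchronous mode $j=0$.
\item[(c)] For all $N,n\geq1$ there are $D<D_N^*$, $r\in(0,1)$ and $\tau_1<\cdots<\tau_{2n}$ such that, for small $\epsilon$, the $N$-spike solution is stable at $\tau_1,\tau_3,\ldots$ and unstable at $\tau_2,\tau_4,\ldots$.
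\end{itemize}
\end{theorem}

\begin{proof}
(a) Since $D<D_N^*$, we have $\chi_j(0)>1$ for $j<N$. Differentiating the second form of (\ref{chi}), and using $|\zeta\theta'|\leq(1+r)/2$, gives
\[
|\chi_j'(z)|\leq(1-r)+(1+r)\frac{2s}{\sinh2s}<2\qquad(\Re z\geq0).
\]
A root with $\Re\lambda\geq0$ therefore satisfies $\lambda(1/h+\tau w)=1-\chi_j(0)<0$ for some $|w|<2$. If $\tau\leq3/8$, the bracket has positive real part by Lemma \ref{F}(iii). This forces $\Re\lambda<0$, a contradiction.

For large $\tau$, the equation $F(z/\tau)=\chi_0(z)$ has a root near $z_0$ by Hurwitz's theorem, so $\tau_H<\infty$. All roots in the closed right half-plane satisfy $0<|\lambda|\leq4$, by Lemma \ref{F}(iii), so the infimum is attained. A root with $\Re\lambda>0$ would persist for slightly smaller $\tau$, so there is none at $\tau_H$. Stability for $\tau<\tau_H$ follows from Proposition \ref{reduce}(i).

(b) Let $\delta=1-\calH\downarrow0$. Consider an imaginary root, so that $F(i\omega)=\chi_j(i\Omega)=X-iY$ with $\Omega=\tau\omega>0$. Put $u=1/\Omega$. Since $\Pi(F)\leq1$, inequality (\ref{keyineq}) shows that $K-r=O(\delta)$ and $Y-\frac54Y_0=O(\sqrt\delta)$. Hence $u$, $Y_0$, $Y$ and $\omega$ are all $O(\sqrt\delta)$. From $K^2=(1+r^2\Omega^2)/(1+\Omega^2)$ and (\ref{ids}) we find, up to $O(u^4)$,
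\[
K=r+b(1+r)u^2,\qquad(\Im\zeta)^2=rb^2u^2,\qquad\theta_R=m(1-b^2u^2/2).
\]
Substituting in (\ref{disc}) gives
\[
X_0=\calH+(\gamma_1+o(1))u^2,\qquad Y_0=(\gamma_2+o(1))u,\qquad 1/(2R)=\gamma_3+o(1).
\]
By Lemma \ref{F}(ii), $X=1+\nu Y^2+O(Y^4)$ and $Y=\frac34\omega+O(\omega^3)$. So (\ref{indisc}) becomes
\begin{equation}\label{quad}
\delta\geq\calE(u,Y)+o(\delta),\qquad \calE(u,Y)=\gamma_1u^2+\gamma_3(Y-\gamma_2u)^2-\nu Y^2.
\end{equation}
The form $\calE$ is positive definite, because $\gamma_3\geq1$, $\nu<1/5$, and $\gamma_1-\gamma_2^2/4\geq b/4$ by (\ref{X0}). The minimum of $\calE/(uY)$ over $u,Y>0$ is $\frac43\Theta$. Since $uY=(3+o(1))/(4\tau)$, we conclude that $\delta\tau_H\geq\Theta+o(1)$.

For the reverse inequality, let $(u_*,Y_*)$ be the minimizer with $\calE=1$. At this point $\partial_Y\calE=\frac43\Theta u_*>0$. Let $\Omega$ range over an interval of length $4\pi/(s\sqrt r)$ centered at $1/(u_*\sqrt\delta)$. On the circle $\partial\Delta(\Omega)$, (\ref{quad}) is an equality. The implicit function theorem, in the variable $Y/\sqrt\delta$, shows that this circle meets the curve $F(i\omega)$ at a point that depends continuously on $\Omega$ and has $Y=(Y_*+o(1))\sqrt\delta$.

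Write this point as $2T\zeta\coth(s\theta_R+it(\Omega))$, where $t$ is continuous and $t=\pi/2+o(1)$. Over our interval, $s\Im\theta$ increases by $4\pi+o(1)$, so it equals $t(\Omega)$ modulo $\pi$ somewhere. There $\chi_0(i\Omega)=F(i\omega)$, with $\Omega/\omega=(\Theta+o(1))/\delta$. This proves the limit.

Finally, the value $X-iY$ at any imaginary root is within $o(1)$ of the boundary point $X_0-iY_0$. For $0<j<N$, $\chi_j(i\Omega)$ is the midpoint of a chord whose length is bounded below, so it stays away from the boundary. Hence $j=0$.

(c) In this part $s\to\infty$, and implied constants are absolute. Put $\eta=\e^{-5s/2}$, and define $r$ by
\[
2T\sqrt r=1+\delta_1,\qquad \delta_1=\eta-\left(\tfrac{21}8-\tfrac94\nu\right)\e^{-2s}.
\]
Then $r=1/4+O(\e^{-2s})$, $\calH<1$ and $\e^{-2\sigma}=\eta(1+o(1))$. Let $\tau=\Omega^2/2$ with $|\Omega-\e^s|\leq1$. We locate all zeros of $G_j(z)=\chi_j(z)-F(z/\tau)$ with $\Re z\geq0$.

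For $|z|\leq s$ we have $G_j=2\zeta_0-1+O(s\e^{-2s})$, where $\zeta_0$ is $\zeta$ at $r=1/4$. Since $4\zeta_0^2-1=3/(1+z)$, we have $|2\zeta_0-1|\geq1/(1+s)$, and there are no zeros.

For $|z|\geq s$, (\ref{large}) gives $\e^{-2s\theta}=O(\eta)$. Expanding $\zeta$ one order further, we get
\[
\chi_j(z)=1+\delta_1+\frac3{2z}-\frac{21}{8z^2}+2\cos\beta_j\,\e^{-2s\theta}
+O\left(\frac1{|z|^3}+\frac{\e^{-2s}}{|z|}+\e^{-4s}\right).
\]
A zero therefore satisfies
\[
\frac3{2z}(1+O(1/z))+\frac{2z}{\Omega^2\,h(z/\tau)}=O(\Omega^{-2}).
\]
By Lemma \ref{F}(iii), $|z|$ is comparable to $\Omega$. Then $1/h=3/4+O(1/\Omega)$, and so $z^2+\Omega^2=O(\Omega)$. Up to conjugation, $z=i\Omega+w$ with $w=O(1)$ and $\Re w\geq0$.

For such $z$, Lemma \ref{F}(ii) and the choice of $\delta_1$ give
\[
G_j(z)=\frac{3w}{\Omega^2}+\eta\left(1+2\cos\beta_j\,\e^{-2s\sqrt rz}\right)+o(\eta),
\]
where we used $\Omega^{-3}=o(\eta)$. Set $w=\eta\Omega^2\xi/3$. At a zero, $\xi$ is bounded. For bounded $\xi$ we have $sw\to0$, and hence
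\[
G_j/\eta=\xi+1+2\cos\beta_j\,\e^{-2is\sqrt r\,\Omega}+o(1).
\]
If $\cos(2s\sqrt r\,\Omega)=0$, a zero would have $\Re\xi=-1+o(1)$. So there is no zero with $\Re z\geq0$, for any $j$. If $\cos(2s\sqrt r\,\Omega)=-1$, Rouch\'e's theorem gives a zero of $G_0$ with $|\xi-1|<1/2$, which lies in $\Re z>0$.

As $\Omega$ crosses $[\e^s-1,\e^s+1]$, the phase $2s\sqrt r\,\Omega$ increases by about $2s$. For large $s$ the two cases therefore alternate at least $n$ times. Proposition \ref{reduce}, applied at these finitely many values of $\tau$, completes the proof.
\end{proof}

\section{Conclusion}

We have shown that a single number $\calH$, which depends only on the inhibitor and the spike spacing, separates two kinds of behavior in the hybrid model. For $\calH>1$ the $N$-spike solution is nonlinearly stable up to $\tau$ of order $1/\epsilon$. For $\calH<1$ an instability occurs at a value of $\tau$ independent of $\epsilon$.

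The formula for $\calH$ has a direct interpretation. A diffusing inhibitor barely responds to rapid changes in its source. An inhibitor that moves at finite speed keeps the multiplier $2T\sqrt r$ at high frequency. Echoes from neighboring spikes and from the boundary reduce this, in the worst case, by the factor $\tanh\sigma$. Stability for all $\tau$ holds exactly when what remains is at least one. The same echoes produce the stability switches of Theorem \ref{hopf}(c), much as in delay equations \cite{CG}.

For the orders of magnitude quoted in \cite{B} for {\em C. elegans} ($\mu_2=1$/s, $\alpha=0.1$/s, $v=1\,\mu$m/s, and a spacing of at least $2.5\,\mu$m), formula (\ref{Hdim}) gives $\calH>1.4$. These values lie in the robust regime, although we have not estimated the constants $\epsilon_0$ and $c_*$. Other questions left open are the exact threshold on the scale $\tau\sim1/\epsilon$, and the existence and stability of periodic solutions near $\tau_H$. It would also be of interest to find the analog of $\calH$ when the two transport speeds differ.

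\end{document}
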